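\documentclass[fleqn,twoside,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ef}{\eta_{\rm ef}}
\newcommand{\kB}{k_{\rm B}}
\begin{document}
\title{A MICROSCOPIC BOUND ON THE RATIO OF EFFECTIVE VISCOSITY\\
TO ENTROPY IN INTERACTING QUANTUM FLUIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sukhanov, Bar'yakhtar, and Golubjeva found that the ratio of effective
action to effective entropy of an oscillator is at least $\hbar/2\kB$,
and proposed to identify it with the ratio $\eta/s$ of a fluid. We
prove an inequality of this form for interacting nonrelativistic
fluids, with the thermodynamic entropy and a viscosity defined by exact
linear response. The forces are arbitrary, provided that the pair
correlation function is bounded. The effective viscosity, which is the
integral of the running shear viscosity over the logarithm of time at
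the interparticle scale, is at least a constant times
$\hbar n\exp(s/3n\kB)$. This holds for fermions at all temperatures and
for bosons whose entropy per particle is not small. The exponent $1/3$
is optimal. A bound of the Kovtun--Son--Starinets form follows for the
maximum of the running viscosity, up to a logarithm of the shear
modulus. It passes to the hydrodynamic viscosity under one further
condition, which we state but do not prove.
\end{abstract}

\maketitle

\section{Experimental Data and the Status of Viscosity Bounds}

The ratio of the shear viscosity $\eta$ to the entropy density $s$
falls to a few tenths of $\hbar/\kB$ in very different media. The
minimal values quoted in [1] are about $0.7$ for liquid helium, about
$0.5$ for trapped cold atoms, and at most $0.5$ for the quark-gluon
plasma (see also [2]). Kovtun, Son, and Starinets conjectured that
$\eta/s\ge\hbar/4\pi\kB$ [3]. Higher-curvature holographic models
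violate this constant [4], and gases with many species evade any fixed
constant [5]. The question is which bound of this form does follow from
quantum mechanics.

Sukhanov, Bar'yakhtar, and Golubjeva [1] considered an oscillator in a
quantum heat bath. Its effective action
$J=(\hbar/2)\coth(\hbar\omega/2\kB T)$ and effective entropy $S$ satisfy
\begin{equation}
J=\frac{\hbar}{2}\,e^{S/\kB-1},\qquad
\frac{J}{S}\ge\frac{\hbar}{2\kB}.
\label{JS}
\end{equation}
They explained the data by setting $\eta/s=J/S$. This approach and the
later ones have the following limitations.

\noindent 1. No viscosity is calculated in [1], and $S$ is not the
thermodynamic entropy.

\noindent 2. Hydrodynamic fluctuations give lower bounds on $\eta$
[6,~7], for example $\eta/s\gtrsim0.2\,\hbar/\kB$ for the unitary Fermi
gas. These are one-loop results with a cutoff supplied from outside. A
recent argument for $\eta/s\gtrsim\hbar/\kB$ assumes that a classical
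hydrodynamic equation survives to low temperatures [8].

\noindent 3. The viscosity minima of classical fluids [9] and
Rosenfeld's exponential relation between viscosity and excess entropy
[10] are estimates or empirical laws.

\noindent 4. Exact uncertainty relations bound truncated Green--Kubo
integrals, but in terms of moments of the potential [11]. Other rigorous
results concern one-dimensional transport [12] or the equilibration time
[13]. None of these relates viscosity to entropy, and the review [14]
lists the bound on $\eta/s$ as unproved.

\section{A Program for Deriving the Bound}

Our goal is to replace the identification $\eta/s=J/S$ by an inequality
derived from the many-body Hamiltonian. We ask three questions. Why
should a viscosity be related to an entropy? Why should the relation be
insensitive to the forces? Which part of Eq.~(\ref{JS}) survives in a
fluid?

Let $n$ be the density and $\sigma=s/n\kB$ the entropy per particle.
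Let $\nu$ be the number of spin states, $\bar g\ge1$ an upper bound on
the pair correlation function, and $\Gamma=\nu\bar g$. For the effective
viscosity $\ef$ of Eq.~(\ref{defef}), we prove
\begin{align}
\ef&\ge\hbar n\left(c\,\Gamma^{-1/3}e^{\sigma/3}-1\right),\label{R1}\\
\ef&\ge c\,\theta\,\Gamma^{-7/3}\,\hbar n\,e^{\sigma/3}.\label{R2}
\end{align}
Here $\theta=1$ for fermions and $\theta=\min(1,\sigma^5)$ for bosons,
apart from a finite-size term given after Eq.~(\ref{bose}). Throughout,
$c$ and $C$ denote positive absolute constants, which may change from
line to line. They do not depend on the mass, temperature, density,
particle number, or forces.

The proof has three steps.

\noindent 1. Show that a small viscosity makes certain equilibrium
averages almost invariant under incompressible deformations.

\noindent 2. Deduce that few particles can have large momenta.

\noindent 3. Bound the entropy by the momentum distribution.

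\section{A Model of the Fluid. The Running Viscosity}

Consider $N\ge10\nu$ identical fermions or bosons in a periodic cube of
side $L$, with $n=N/L^3$ and
\begin{equation}
H=\sum_{i=1}^N\frac{p_i^2}{2m}+U(x_1,\dots,x_N).
\end{equation}
The potential $U$ is real, symmetric, translation invariant, bounded
below, and locally bounded away from coinciding points. Many-body forces
are allowed. The Gibbs state is $\rho=\sum_jw_j|j\rangle\langle j|$,
with $w_j\propto e^{-E_j/\kB T}$. It has finite kinetic energy.

Our one further assumption is that the spin-summed pair density obeys
\begin{equation}
n_2(x,x')\le\bar g\,n^2 .
\label{pair}
\end{equation}
We put $a=(\bar gn)^{-1/3}$, so that $2a<L$. An overline denotes an
average over the one-particle momentum distribution, normalized to one.

For a smooth real vector field $u$ with ${\rm div}\,u=0$, define
\begin{equation}
A[u]=\sum_iu(x_i)\cdot p_i .
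\end{equation}
Suppose that a weak field coupled to $A[u]$ is switched off at $t=0$.
The induced flow then decays according to Kubo's relaxation function
[15],
\begin{equation}
\Phi_u(t)=\sum_{j,k}\frac{w_j-w_k}{E_k-E_j}\,|A_{jk}|^2
\cos\frac{(E_k-E_j)t}{\hbar}.
\label{Phi}
\end{equation}
The fraction is nonnegative, and it equals $w_j/\kB T$ when $E_j=E_k$.
With $\|\cdot\|$ the $L^2$ norm, the \emph{running viscosity} is
\begin{equation}
\eta[u;t]=\frac{\Phi_u(0)-\Phi_u(t)}{t\,\|\nabla u\|^2}.
\label{run}
\end{equation}

This is the Einstein--Helfand viscosity [16] at finite wavelength and
time. By translation invariance, it is a weighted mean of its values
$\eta(q,t)$ for transverse plane waves of wave vector $q$. Taking the
infinite-volume limit, then $q\to0$, and then $t\to\infty$ gives the
Green--Kubo viscosity $\eta$, when that exists.

\section{Effective Viscosity as a Macroparameter}

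Let $\mathcal U$ be the set of nonzero fields $u$ as above that are
supported in a ball of radius $a$. We define the \emph{effective
viscosity} and the maximum of the running viscosity by
\begin{gather}
\ef[u]=\frac1\pi\int_0^\infty\eta[u;t]\,\frac{dt}{t},\qquad
\ef=\sup_{u\in\mathcal U}\ef[u],\label{defef}\\
\eta_*=\sup_{u\in\mathcal U,\;t>0}\eta[u;t].
\end{gather}
Note that $\eta_*$ does not exceed the supremum of $\eta(q,t)$.

To compare the two quantities, introduce
\begin{equation}
\rho_T=\sup_{u\in\mathcal U}\frac{\Phi_u(0)}{\|u\|^2},\qquad
G=\sup_{u\in\mathcal U}\frac{-\Phi_u''(0)}{\|\nabla u\|^2}.
\end{equation}
The first is the static transverse susceptibility, equal to $mn$ in the
classical limit. The second is the high-frequency shear modulus. It is
an equal-time average, since
$-\hbar^2\Phi_u''(0)=\langle[A,[H,A]]\rangle$. We assume $G<\infty$
only for statements about $\eta_*$.

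We use $1-\cos x\le\min(x^2/2,2)$ and the Poincar\'e inequality
$\|u\|\le(a/\pi)\|\nabla u\|$. For $u\in\mathcal U$, they give
\begin{equation}
\eta[u;t]\le\min\left\{\frac{Gt}{2},\ \eta_*,\
\frac{2\rho_Ta^2}{\pi^2t}\right\}.
\end{equation}
The first and third entries cross at the value
$\eta_1=(a/\pi)\sqrt{\rho_TG}$, so $\eta_*\le\eta_1$. Integration over
$dt/t$ yields
\begin{equation}
\pi\ef\le2\eta_*\left(1+\ln\frac{\eta_1}{\eta_*}\right)\le2\eta_1 .
\label{env}
\end{equation}

Now suppose that $\ef\ge\eta_0>0$. Put $x=\eta_*/\eta_1$ and
$y=\pi\eta_0/\eta_1$. Then $y\le2x(1-\ln x)\le4\sqrt x$, and hence
$-\ln x\le2\ln(4/y)$. Substituting this back, we find
\begin{equation}
\eta_*\ge\frac{\pi\eta_0}{\Lambda},\qquad
\Lambda=2+4\ln\frac{4\eta_1}{\pi\eta_0}.
\label{Lam}
\end{equation}
Thus every lower bound on $\ef$ passes to $\eta_*$ at the cost of a
logarithm.

\section{The Uncertainty Relation for Incompressible Flows}

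For an operator $B$, put
\begin{equation}
D(B)=\sum_{j,k}|w_j-w_k|\,|B_{jk}|^2 .
\end{equation}
Since $\int_0^\infty(1-\cos\omega t)\,t^{-2}dt=\pi|\omega|/2$,
Eqs.~(\ref{Phi})--(\ref{defef}) give the sum rule
\begin{equation}
D(A[u])=2\hbar\,\ef[u]\,\|\nabla u\|^2 .
\label{sum}
\end{equation}
Finite kinetic energy ensures that every $|j\rangle$ lies in the domain
of $A=A[u]$ and that $\langle A^2\rangle<\infty$. The form $D$ has two
properties that we need.

\emph{First, it controls commutators.} Let $B$ be bounded, and let
$B_\zeta=e^{-i\zeta A/\hbar}Be^{i\zeta A/\hbar}$. Then
\[
\frac{d}{d\zeta}\langle B_\zeta\rangle
=-\frac i\hbar\sum_{j,k}(w_j-w_k)A_{jk}(B_\zeta)_{kj}.
\]
Termwise differentiation and rearrangement are allowed because
$\sum_jw_j\|A|j\rangle\|<\infty$. The Cauchy--Schwarz inequality gives
\begin{equation}
\left|\frac{d}{d\zeta}\langle B_\zeta\rangle\right|
\le\frac1\hbar\sqrt{D(A)\,D(B_\zeta)}.
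\label{ur}
\end{equation}
This is an uncertainty relation of the type used by Pitaevskii and
Stringari [17].

\emph{Second, it is controlled under exponentiation.} Let $\Pi_\tau$ be
the finite-rank projector onto the states with $w_j>\tau$. Writing
$|w_j-w_k|$ as an integral over $\tau$, a device due to Connes [18], we
have
\[
D(B)=\int_0^\infty\|[\Pi_\tau,B]\|_{\rm HS}^2\,d\tau ,
\]
with the Hilbert--Schmidt norm. The $\zeta$-derivative of
$e^{-i\zeta A/\hbar}\Pi_\tau e^{i\zeta A/\hbar}$ has the constant norm
$\|[\Pi_\tau,A]\|_{\rm HS}/\hbar$. This number therefore bounds
$\|[\Pi_\tau,e^{iA/\hbar}]\|_{\rm HS}$, and
\begin{equation}
D(e^{iA/\hbar})\le D(A)/\hbar^2 .
\label{lip}
\end{equation}

The operators $A[u]$ generate volume-preserving deformations [19]. If
$\varphi_\zeta$ is the flow of $u$, then
\[
(e^{i\zeta A[u]/\hbar}\Psi)(x_1,\dots,x_N)
=\Psi(\varphi_\zeta x_1,\dots,\varphi_\zeta x_N).
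\]
Let $v$ be a second divergence-free field and $v_\zeta$ its push-forward
by $\varphi_\zeta$. For $B=e^{iA[v]/\hbar}$, it follows that
$B_\zeta=e^{iA[v_\zeta]/\hbar}$. Combining
Eqs.~(\ref{sum})--(\ref{lip}), we obtain
\begin{multline}
|\langle B_1\rangle-\langle B_0\rangle|\\
\le\frac2\hbar\,\|\nabla u\|\int_0^1\|\nabla v_\zeta\|
\sqrt{\ef[u]\,\ef[v_\zeta]}\;d\zeta .
\label{flow}
\end{multline}
The left side is an equal-time average. The right side contains only
viscosities, and the potential does not appear explicitly.

\section{Swirl and Strain. The Momentum Distribution}

We choose $v$ to displace particles slightly, and $u$ to double that
displacement. Conjugating translations by linear maps in this way is
familiar from proofs of Kazhdan's property (T) [20].

\emph{The fields.} We first work in the unit ball, with Cartesian
coordinates $(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$. Fix a smooth
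function $h(r,z)$ supported in the ring
\[
Q=\{1/6\le r\le1/3,\ |z|\le1/6\},
\]
with $0\le h\le1/6$ and $h=1/6$ on a nonempty open set. For
$0\le\lambda\le1$, define the swirl
\begin{equation}
v=2\arcsin\!\left(\frac{\lambda h}{2r}\right)(-x_2,x_1,0).
\end{equation}
It is smooth and divergence-free, and its $C^1$ norm is at most
$C\lambda$. Its time-one flow rotates each point about the $z$ axis. The
displacement $d(x)$ is horizontal and has length exactly $\lambda h(x)$.

Next, fix a smooth function $\chi$ supported in the unit ball and equal
to one for $|x|\le3/4$. Define the strain
\begin{equation}
u=(\ln2)\,{\rm curl}\,[\chi\,(x_2z,-x_1z,0)].
\end{equation}
For $|x|\le3/4$ it equals $(\ln2)(x_1,x_2,-2z)$. Near $Q$ and for
$0\le\zeta\le1$, its flow is therefore the linear map
$M_\zeta={\rm diag}(2^\zeta,2^\zeta,4^{-\zeta})$. Hence
$v_\zeta(x)=M_\zeta v(M_\zeta^{-1}x)$. The time-one flow of $v_\zeta$
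displaces the point $M_\zeta x$ by $2^\zeta d(x)$.

We now rescale all lengths by $\ell\le a$, replacing $u(x)$ by
$\ell u(x/\ell)$ and doing the same for $v$ and $d$. We also allow any
rotation of the whole construction. The nonzero fields obtained lie in
$\mathcal U$. They satisfy $\|\nabla u\|\le C\ell^{3/2}$ and
$\|\nabla v_\zeta\|\le C\lambda\ell^{3/2}$. Equation (\ref{flow})
becomes
\begin{equation}
|\langle B_1\rangle-\langle B_0\rangle|\le C\lambda\ell^3\ef/\hbar .
\label{upper}
\end{equation}

\emph{Reduction to one particle.} We have $B_\zeta=\prod_iz_i$, where
the commuting unitaries $z_i$ apply the swirl to particle $i$. For
complex numbers of modulus one,
\[
\prod_iz_i-1-\sum_i(z_i-1)=\sum_k(z_k-1)\Big(\prod_{i<k}z_i-1\Big),
\]
and the modulus of this expression is at most
$\sum_{i<k}|z_i-1||z_k-1|$.

Let $I_i$ be the projector onto configurations with particle $i$ in the
ring $\ell M_\zeta Q$. It commutes with all the $z_k$, and
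$|z_i-1|\le2I_i$. By the joint spectral theorem and Eq.~(\ref{pair}),
\begin{multline}
\Big|\langle B_\zeta\rangle-1-\sum_i\langle z_i-1\rangle\Big|\\
\le2\sum_{i\ne k}\langle I_iI_k\rangle\le C\bar gn^2\ell^6 .
\label{err}
\end{multline}
The spin-summed one-particle density matrix is diagonal in momentum, by
translation invariance. Since $M_\zeta$ preserves volume,
\begin{equation}
\sum_i\langle z_i-1\rangle
=n\int\Big(\overline{e^{\,i2^\zeta p\cdot d(x)/\hbar}}-1\Big)\,d^3x .
\label{one}
\end{equation}

\emph{Averaging.} Let $0<\delta\le\ell$. We average Eq.~(\ref{one}) over
all rotations of the construction, and then uniformly over
$0\le\lambda\le\delta/\ell$. The first average replaces $e^{ik\cdot d}$
by $\sin(|k||d|)/(|k||d|)$. The second produces the sine integral. The
averaged difference between $\zeta=0$ and $\zeta=1$ is
\begin{equation}
n\ell^3\int_Q\overline{\Delta\big(|p|\,\delta\,h(x)/\hbar\big)}\;d^3x ,
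\label{diff}
\end{equation}
where
\[
\Delta(y)=\frac{{\rm Si}\,y}{y}-\frac{{\rm Si}\,2y}{2y}
=\frac1y\int_0^y\frac{\sin x}{x}\,(1-\cos x)\,dx .
\]

The last form shows that $\Delta>0$ on $(0,\pi]$ and that
$\Delta\simeq y^2/6$ for small $y$. For $y\ge\pi$, we have
${\rm Si}\,y\ge{\rm Si}\,2\pi>1.4$ and
${\rm Si}\,2y\le{\rm Si}\,\pi<1.9$, so $\Delta>0.45/y$. Thus $\Delta$ is
nonnegative everywhere, and
\[
\Delta(y/6)\ge c\,b(y),\qquad b(y)=\min(y^2,1/y).
\]

We keep in Eq.~(\ref{diff}) only the set where $h=1/6$. We then use
Eqs.~(\ref{upper}) and (\ref{err}) and divide by $n\ell^3$. With the
notation $\xi=\ef/\hbar n$, the result is
\begin{equation}
\overline{b(|p|\delta/\hbar)}\le
C\left(\xi\,\frac\delta\ell+\frac{\ell^3}{a^3}\right),
\qquad0<\delta\le\ell\le a .
\label{key}
\end{equation}
This is the central inequality: \emph{the viscosity limits the
population of every momentum shell}.

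If $\xi=\infty$, there is nothing to prove. Equation (\ref{key}) remains
true when $\xi$ is increased. So we may take $\xi>0$ below, the case
$\xi=0$ following by a limit.

\section{Entropy on the Basis of the Effective Viscosity}

We need two elementary facts. Put $f(y)=\min(y^2,\sqrt y)$.

\emph{Summation over shells.} For any nonnegative function $y$ of
momentum,
\begin{multline}
\overline{b(\tau y)}\le X\tau^{3/4}\ \ \text{for all }0<\tau\le1\\
\Longrightarrow\quad\overline{f(y)}\le CX .
\label{shell}
\end{multline}
Indeed, $f=b$ for $y\le1$, so this region contributes at most $X$. For
$j\ge0$, the choice $\tau=2^{-j}$ shows that the shell
$2^j\le y<2^{j+1}$ has weight at most $2X\,2^{-3j/4}$. On that shell
$f\le2^{(j+1)/2}$, and the sum over $j$ converges.

\emph{The Gibbs variational principle.} For any $\varepsilon(p)>0$,
\begin{equation}
N\sigma\le N\overline{\varepsilon}
-\nu\sum_p\ln\big(1-e^{-\varepsilon(p)}\big).
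\label{gibbs}
\end{equation}
For bosons, this expresses the positivity of the relative entropy of
$\rho$ with respect to the ideal grand canonical state with one-particle
weights $e^{-\varepsilon}$. The corresponding partition function for
fermions is smaller, so Eq.~(\ref{gibbs}) holds for them too.

Now insert $\delta=a\tau/(1+\xi)$ and $\ell=a\tau^{1/4}$ in
Eq.~(\ref{key}). Both terms in parentheses are at most $\tau^{3/4}$. By
Eq.~(\ref{shell}),
\begin{equation}
\overline{f(y)}\le C,\qquad y=\frac{|p|\,a}{\hbar(1+\xi)} .
\end{equation}
Choose $\varepsilon=\mu+f(y)$, with $\mu=1+\ln[\Gamma(1+\xi)^3]$. Since
$\varepsilon\ge1$, we have
$-\ln(1-e^{-\varepsilon})\le2e^{-\varepsilon}$. Since $L(1+\xi)/a\ge1$,
the sum over the momentum lattice satisfies
\[
\sum_pe^{-f(y)}\le C\,\frac{L^3(1+\xi)^3}{a^3}=CN\bar g\,(1+\xi)^3 .
\]
The last term of Eq.~(\ref{gibbs}) is therefore at most $CN$, and
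\begin{equation}
\sigma\le C+\ln\Gamma+3\ln\left(1+\frac{\ef}{\hbar n}\right).
\label{ent}
\end{equation}
This proves Eq.~(\ref{R1}) for both statistics.

\section{The Degenerate Fluid}

Equation (\ref{ent}) gives no information at small $\sigma$. To treat
this region, suppose that $\xi\le1$. Insert $\delta=a\xi^{1/3}\tau$ and
$\ell=a\xi^{1/3}\tau^{1/4}$ in Eq.~(\ref{key}). Both terms in
parentheses now equal $\xi\tau^{3/4}$, so
\begin{equation}
\overline{f(y)}\le C\xi,\qquad y=|p|\,a\,\xi^{1/3}/\hbar .
\label{low}
\end{equation}

\emph{Fermions.} Put $p_0=\hbar(n/\nu)^{1/3}$. The number of
one-particle states with $|p|\le p_0$ is at most
\[
\nu\Big(\frac{p_0L}{\pi\hbar}+1\Big)^3
=N\Big[\frac1\pi+\Big(\frac\nu N\Big)^{1/3}\Big]^3<\frac N2 .
\]
By the Pauli principle, at least half of the momentum distribution has
$y\ge(\xi/\Gamma)^{1/3}$. Equation (\ref{low}) then gives
$(\xi/\Gamma)^{2/3}\le C\xi$, that is,
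\begin{equation}
\xi\ge c\,\Gamma^{-2}.
\label{fermi}
\end{equation}

\emph{Bosons.} In Eq.~(\ref{gibbs}), take $\varepsilon(0)=1/N$ and
$\varepsilon=\gamma f(y)$ for $p\ne0$, with $\gamma\ge1$. The mode $p=0$
contributes at most $1+\nu\ln(N+1)$.

A ball of radius $R$ about the origin contains at most $CR^3$ nonzero
integer points. The sum over $p\ne0$ of a decreasing function of $|p|$
is therefore at most $C$ times the corresponding integral. Moreover,
\[
-\int_0^\infty\ln\big(1-e^{-\gamma f(y)}\big)\,y^2dy\le C\gamma^{-3/2},
\]
because the regions $y\le1$ and $y>1$ contribute $O(\gamma^{-3/2})$ and
$O(\gamma^{-6})$. Together with Eq.~(\ref{low}), this gives
\[
\sigma'\equiv\sigma-\frac{1+\nu\ln(N+1)}{N}
\le C\Big(\gamma\xi+\frac{\Gamma}{\xi\gamma^{3/2}}\Big).
\]
For $\gamma=(\Gamma/\xi^2)^{2/5}$, the right side is
$C\Gamma^{2/5}\xi^{1/5}$. Hence
\begin{equation}
\xi\ge c\,\Gamma^{-2}\,\sigma'^{\,5}.
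\label{bose}
\end{equation}
At finite $N$, we accordingly define $\theta$ for bosons with
$\max(\sigma',0)$ in place of $\sigma$.

Equations (\ref{fermi}) and (\ref{bose}) show that
$\xi\ge c\,\theta\,\Gamma^{-2}$ when $\xi\le1$. The same is trivially
true when $\xi>1$. It follows that
$\xi\ge c\,\theta\,\Gamma^{-2}(1+\xi)$. Combining this with
Eq.~(\ref{ent}) proves Eq.~(\ref{R2}).

Some factor such as $\theta$ is necessary for bosons. Every $A[u]$
annihilates the ground state of the ideal Bose gas, so $\ef$ vanishes
there.

\section{Optimality. Longer Wavelengths}

Consider the ideal Fermi gas, for which $\bar g=1$ and the pressure is
$P=n\overline{p^2}/3m$. Let $N_p$ be the spin-summed occupation numbers,
and let $u_q$ be the Fourier coefficients of $u\in\mathcal U$. Here
$u_0=0$. By cubic symmetry,
\begin{align*}
\langle A^2\rangle&\le\sum_{p,q}N_p|u_q\cdot p|^2=mP\|u\|^2,\\
\langle[A,[H,A]]\rangle&=\sum_{p,q}N_p\frac{\hbar^2q^2}{m}|u_q\cdot p|^2
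=\hbar^2P\|\nabla u\|^2 .
\end{align*}
Since $\Phi_u(0)\le\langle A^2\rangle/\kB T$, we have
$\rho_T\le mP/\kB T$ and $G=P$. By Eq.~(\ref{env}), both $\ef$ and
$\eta_*$ are at most $(a/\pi)P\sqrt{m/\kB T}$.

In the infinite-volume, nondegenerate limit, $P=n\kB T$. The
Sackur--Tetrode formula turns this upper bound into
\begin{equation}
\sqrt{2/\pi}\;e^{-5/6}\;\hbar n\,\nu^{-1/3}e^{\sigma/3}.
\end{equation}
Thus \emph{Eq.~(\ref{R1}) is optimal at large $\sigma$, up to the
constant, in its dependence on both $\sigma$ and $\nu$}. In particular,
the dependence on the number of species cannot be removed, in agreement
with [5].

Equation (\ref{flow}) also applies at lengths much greater than $a$,
without assumption (\ref{pair}). Take any $\ell<L/2$, the same strain
$u$, and $v=h(x/\ell)(-x_2,x_1,0)/\ell$. Put $A_\zeta=A[v_\zeta]$ and
$V_\zeta=\langle A_\zeta^2\rangle$. Assume that $V_1\ge2V_0$, $V_1>0$,
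and that the kurtosis $\kappa=\langle A_1^4\rangle/V_1^2$ is finite.
Taylor's inequalities for the cosine give
\[
\langle\cos\vartheta A_0\rangle-\langle\cos\vartheta A_1\rangle
\ge\frac{\vartheta^2V_1}{4}-\frac{\vartheta^4\kappa V_1^2}{24}.
\]
At $\vartheta^2=3/\kappa V_1$, the right side equals $\vartheta^2V_1/8$.

Let $\eta_\ell$ be the supremum of the effective viscosities of the
fields $u$ and $v_\zeta$, all of which vary on the scale $\ell$.
Equation (\ref{flow}), applied to $\hbar\vartheta v$, bounds the left
side by $C\vartheta\ell^2\eta_\ell$. Therefore
\begin{equation}
\eta_\ell\ge\frac{c}{\ell^2}\sqrt{\frac{V_1}{\kappa}} .
\label{long}
\end{equation}
For Maxwellian momenta independent of the positions,
$V_1=4V_0=c\,mn\kB T\ell^3$. Equation (\ref{long}) then reads
$\eta_\ell^2\ge c\,mn\kB T/\kappa\ell$. This is a nonperturbative
counterpart of the one-loop fluctuation bounds [6,~7].

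\section{Summary}

Let $S=\kB\sigma/3$ be the thermodynamic entropy per translational
degree of freedom. Assign to it the action $J=(\hbar/2)e^{S/\kB-1}$, as
in Eq.~(\ref{JS}). Then Eq.~(\ref{R2}) says that
$\ef\ge c\,\theta\,\Gamma^{-7/3}nJ$. Since $s=3nS$ and $e^{x-1}\ge x$,
\begin{equation}
\boxed{\ \frac{\ef}{s}\ \ge\ \frac{c\,\theta}{\Gamma^{7/3}}\,\frac JS
\ \ge\ \frac{c\,\theta}{\Gamma^{7/3}}\,\frac{\hbar}{2\kB}\ }
\label{main}
\end{equation}
and, by Eq.~(\ref{Lam}),
\begin{equation}
\frac{\eta_*}{s}\ge\frac{c\,\theta}{\Gamma^{7/3}\Lambda}\,
\frac{\hbar}{2\kB}.
\label{star}
\end{equation}
Here $\Lambda$ is evaluated with $\eta_0$ equal to the right side of
Eq.~(\ref{R2}). Apart from a term depending only on $\nu$, $\bar g$, and
$\theta$, it equals $2\ln(\rho_TG/mnP_\sigma)$, where
$P_\sigma=\hbar^2n^{5/3}e^{2\sigma/3}/m$. For fixed $\nu$, the latter is
of the order of the pressure of an ideal Fermi gas with the same density
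and entropy.

We can now answer the three questions. Viscosity is related to entropy
because a large entropy requires large momenta, and a fluid with large
momenta cannot be strained without dissipation. The relation is
insensitive to the forces because it follows from the commutation
relations of the momentum density. The function $J(S)$ of [1] survives
as a lower bound on the effective viscosity per particle, with the
correct exponent. The limit proposed in [1] does not survive for $\ef$:
for fermions with bounded $\Gamma$, Eq.~(\ref{R2}) forces
$\ef/s\to\infty$ as $\sigma\to0$. The lower bound on the ratio is
smallest at $\sigma=3$.

The result has three limitations.

\noindent 1. Equations (\ref{main}) and (\ref{star}) concern finite
wavelengths and times. If $\eta(q,t)\le K\eta$ for all $q$ and $t$, then
Eq.~(\ref{star}), divided by $K$, holds for the hydrodynamic ratio
$\eta/s$. We have not derived this condition from the Hamiltonian.

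It does hold, with $K=1$, if shear waves in the infinite system obey
\[
-\Phi'(t)=\frac{q^2\|u\|^2}{\Phi(0)}\int_0^tM(q,t-t')\,\Phi(t')\,dt'
\]
with $M\ge0$ and $\int_0^\infty M\,dt\le\eta$. Indeed,
$|\Phi(t)|\le\Phi(0)$ then gives $-\Phi'\le\eta q^2\|u\|^2$. The
Navier--Stokes and Maxwell models are of this kind.

Without any such condition, Eq.~(\ref{star}) states that a fluid whose
$\eta/s$ lies far below the right side must have a running viscosity
that exceeds $\eta$ by at least the same factor.

\noindent 2. We have not evaluated $c$. We expect this proof to give a
value far below the measured minima and below $1/4\pi$.

\noindent 3. Relativistic plasmas are not covered. Neither are
zero-range resonant gases, whose pair correlation function is unbounded.

\end{document}
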